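\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\spf}{\mathsf{sf}}
\newcommand{\tsc}[1]{\textnormal{\textsc{#1}}}

\title{Dynamic Long Paths at the Price of Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\in\N$, and let $G$ be an undirected $n$-vertex graph that changes by edge insertions and deletions. We consider two queries:
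\begin{itemize}
\item Long $(s,t)$-path: are $s$ and $t$ joined by a path of length at least $k$?
\item Long $(s,t)$-detour: are they joined by a path of length at least $\dist_G(s,t)+k$?
\end{itemize}
Dadush, Pilipczuk, Reinald, Soko\l{}owski and W\l{}odarczyk support both in amortized time $2^{\Oh(k^3)}\log n+\Oh(\log^2 n\log^2\log n)$.

For long paths we give a Monte Carlo data structure with amortized time $T(k)\,k^{\Oh(\log k)}\log n+\Oh(\spf(n))$. Here $T(k)$ is the dependence on $k$ of any static algorithm, and $\spf(n)$ is the update time of a dynamic spanning forest. The static problem and dynamic connectivity are both special cases of the dynamic problem. With known algorithms the bound becomes $\Oh(1.66^k\log n+\log n\log^2\log n)$, which for fixed $k$ is optimal up to the factor $\log^2\log n$. We also give deterministic data structures for both queries in which $2^{\Oh(k^3)}$ is replaced by $2^{\Oh(k)}$.
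\end{abstract}

\section{Introduction}

A parameterized dynamic data structure keeps track of a hard problem while the input changes. Its running time may grow quickly with the parameter, but should grow very slowly with the size of the input. One would like to know how much the changes really cost: can the dependence on the parameter be as good as that of the best static algorithm, while the dependence on the input size stays close to optimal?

We study this question for \tsc{Long $(s,t)$-Path}, which asks whether two given vertices of an undirected graph are joined by a path of length at least $k$. Dadush, Pilipczuk, Reinald, Soko\l{}owski and W\l{}odarczyk~\cite[Theorem 1.1]{DPRSW} gave a fully dynamic data structure for it with amortized operation time
\[2^{\Oh(k^3)}\log n+\Oh(\log^2 n\log^2\log n).\]
To our knowledge this is the best bound so far. The first term comes from maintaining treewidth exactly, and the second from dynamic biconnectivity~\cite{HNRS}. They suggested that $2^{\Oh(k^3)}$ could be lowered to $2^{\Oh(k\log k)}$, or even to $2^{\Oh(k)}$.

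Our main result improves both terms. Suppose that the static problem can be solved on $N$-vertex graphs in time $T(k)N^{\Oh(1)}$, possibly by a randomized algorithm with bounded error. Let $\spf(n)$ be the amortized expected update time of a dynamic spanning forest (see Section~\ref{ssec:ds}).

\begin{theorem}\label{thm:main}
For every $k\in\N$ there is a randomized data structure that maintains an initially edgeless $n$-vertex graph $G$ under the following operations, each in amortized expected time
\[T(k)\cdot k^{\Oh(\log k)}\cdot\log n+\Oh(\spf(n)).\]
\begin{itemize}[nosep]
\item \tsc{Insert}$(u,v)$ and \tsc{Delete}$(u,v)$: add or remove the edge $uv$;
\item \tsc{LongPath}$(s,t)$: report whether $G$ has an $(s,t)$-path of length at least $k$.
\end{itemize}
For any prescribed constant $\gamma$, the first $q$ operations are all correct with probability at least $1-qn^{-\gamma}$, even if they depend on earlier answers. Initialization takes $\Oh(n)$ time besides setting up two spanning forest structures.
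\end{theorem}

There is little room left in either term. A data structure with initialization and operation time $f(k)n^{\Oh(1)}$ solves the static problem in time $f(k)n^{\Oh(1)}$. Hence the best dynamic and the best static dependence on $k$ differ by a factor of at most $k^{\Oh(\log k)}$. Also, one can test whether $s$ and $t$ are connected by attaching a spare path of length $k$ to $t$ and asking one query. So for every fixed $k$ the problem contains dynamic connectivity, which requires time $\Omega(\log n)$~\cite{PD}.

Eiben, Koana and Wahlstr\"om~\cite[Section 6.3]{EKW} achieve $T(k)=(4(\sqrt2-1))^k\le 1.657^k$, and Huang et al.~\cite{HHKPT} achieve $\spf(n)=\Oh(\log n\log^2\log n)$. This gives the following.

\begin{corollary}
The operations of Theorem~\ref{thm:main} can be supported in amortized expected time $\Oh(1.66^k\log n+\log n\log^2\log n)$.
\end{corollary}

Subexponential algorithms transfer as well. Ajaykrishnan, Lokshtanov, Saurabh and Xue~\cite[Theorem 1.2]{ALSX} find a cycle of length at least $k$ in randomized time $2^{\Oh(k\log\log k/(\log k)^{1/4})}N^{\Oh(1)}$, assuming a recently announced bound on tensor contraction. To solve \tsc{Long $(s,t)$-Path} with their algorithm, take the block of $st$ in $G+st$, replace $st$ by a path of length $k$, and look for a cycle of length at least $2k$; this is correct by Fact~\ref{fact}(a). Under the same assumption, Theorem~\ref{thm:main} therefore gives time $2^{o(k)}\log n+\Oh(\log n\log^2\log n)$. Nothing else in this paper uses that assumption.

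Paths without prescribed endpoints were studied earlier. Alman, Mnich and Vassilevska Williams~\cite{AMW} detect them with $2^{\Oh(k\log k)}$ connectivity updates per operation, Chen et al.~\cite{Chen} in amortized time $2^{\Oh(k^2)}$, and Korhonen~\cite{Korhonen} in amortized time $2^{\Oh(k)}\log n$. These structures do not answer \tsc{LongPath} queries.

Without randomness we keep the biconnectivity term and still improve the dependence on $k$.

\begin{theorem}\label{thm:det}
If the static algorithm is deterministic, then the operations of Theorem~\ref{thm:main} can be supported deterministically in amortized time $T(2k)\,k^{\Oh(\log k)}\log n+\Oh(\log^2 n\log^2\log n)$.
\end{theorem}

By Fomin et al.~\cite{FLPSZ} one can take $T(k)=2^{\Oh(k)}$ here. A separate and much shorter argument gives a single-exponential bound for detours, improving~\cite[Theorem 1.2]{DPRSW}.

\begin{theorem}\label{thm:detour}
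For every $k\in\N$ there is a deterministic data structure supporting the following operations in amortized time $2^{\Oh(k)}\log n+\Oh(\log^2 n\log^2\log n)$.
\begin{itemize}[nosep]
\item \tsc{Insert}$(u,v)$ and \tsc{Delete}$(u,v)$: add or remove the edge $uv$;
\item \tsc{LongDetour}$(s,t)$: report whether $G$ has an $(s,t)$-path of length at least $\dist_G(s,t)+k$.
\end{itemize}
\end{theorem}

\paragraph*{Techniques.}
We keep the outer scheme of~\cite{DPRSW}, which refines the delayed insertions of Eppstein et al.~\cite{EGIS}. New edges wait outside a well-structured subgraph $H$. A query moves the relevant ones into $H$ until none is left or the answer is seen to be positive. For Theorem~\ref{thm:main} we replace the components inside this scheme.

First, we show that a graph with a small boundary and no very long path can be reduced to $k^{\Oh(\log k)}$ vertices, using the static algorithm as an oracle. Marking oracle solutions behind a small cut is the method of the Turing kernels of Jansen~\cite{Jansen} and of Jansen, Pilipczuk and Wrochna~\cite{JPW} for restricted graph classes. In general graphs we use cuts that are small once some high vertices are ignored, and prove that a lack of such cuts forces long cycles. Like~\cite{ALSX}, we preserve a lexicographically first solution.

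Second, we store the reduced graphs along elimination trees of the blocks of $H$. Chen et al.~\cite{Chen} maintain such trees with optimum height, in time exponential in the parameter. We allow polynomial height and need only $k^{\Oh(1)}$ changes per update. As in~\cite{KMNPS}, the analysis uses a potential involving heights. Ours decreases because any two longest paths in a connected graph meet.

Third, we find the relevant waiting edges without dynamic biconnectivity. It is enough to find an edge of a block of $H$ that lies on a cycle leaving this block. We do so with random edge labels, an idea familiar from~\cite{PT,KKM}.

\section{Preliminaries}

Graphs are finite, simple and undirected, and $N(A)$ is the set of vertices outside $A$ with a neighbor in $A$. A path is \emph{long} if it has at least $k$ edges. We assume $s\ne t$ and $k\le n$. For \tsc{LongPath} we also assume $k\ge2$, as otherwise the query is a connectivity query. Adding the edge $st$ then does not change the answer. We use the word RAM, and all dictionaries are balanced search trees.

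\subsection{Combinatorial properties of graphs}

\paragraph{Blocks.}
A \emph{block} is a maximal $2$-connected subgraph, or a bridge with its ends. Two blocks share at most one vertex, and a path between two vertices of a block stays in that block. In particular, a spanning forest contains a spanning tree of every block. We use three classical facts. The first follows from Menger's theorem and the second is a weak form of a theorem of Dirac~\cite{Dirac}.

\begin{fact}\label{fact}
\begin{enumerate}[(a),nosep]
\item If a $2$-connected graph has a cycle of length at least $2k$, then any two of its vertices are joined by a long path.
\item A $2$-connected graph with a path of length $p$ has a cycle of length at least $\sqrt p$.
\item Any two longest paths of a connected graph share a vertex.
\end{enumerate}
\end{fact}

\paragraph{Elimination trees.}
Given a linear order on the vertices of a block $B$, let $C_v$ be the vertex set of the component of $B[\{u: u\le v\}]$ containing $v$. These are the sets of descendants in a rooted tree on $V(B)$, called an \emph{elimination tree}. A vertex counts as its own ancestor and descendant. Every order in which ancestors are larger defines the same tree. Put $S_v=N_B(C_v)$, and let the \emph{height} $h_v$ be the largest number of vertices on a downward tree path from $v$.

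\begin{observation}\label{obs:elim}
\begin{enumerate}[(a),nosep]
\item For a non-root $v$, the set $S_v$ consists of proper ancestors of $v$ and contains its parent. If $x,y\in S_v$ and $x$ is below $y$, then $y\in S_x$.
\item The root has exactly one child, and this is the only vertex with $|S_v|=1$.
\item If a set $Z$ is moved to the top of the order, then the new tree satisfies $C'_v\subseteq C_v\setminus Z$ and $h'_v\le h_v$ for all $v\notin Z$. Its height exceeds the old height by at most $|Z|$.
\end{enumerate}
\end{observation}
\begin{proof}
Part (a) follows from the definition, and (b) holds because $B$ has no cut-vertex. In (c), the set $\{u:u\le v\}$ just loses the members of $Z$, which gives the inclusion. So a new downward path from $v\notin Z$ avoids $Z$ and is a chain of descendants of $v$ in the old tree.
\end{proof}

\subsection{Dynamic data structures}\label{ssec:ds}

\paragraph{Dynamic spanning forests.}
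A \emph{spanning forest structure} explicitly maintains a spanning forest of a dynamic graph. An insertion can only add the new edge to the forest. A deletion can only remove the deleted edge and add one replacement. The bound $\spf(n)$ must hold even when the updates depend on the forest. This is so for the Las Vegas bound $\Oh(\log n\log^2\log n)$ of~\cite[Theorem 1.1]{HHKPT} and for the deterministic bound $\Oh(\log^2n)$ of~\cite{HLT}. We keep a copy of each forest in top trees~\cite{AHLT}. We can then link, cut and test connectivity in time $\Oh(\log n)$, and list the first $j$ edges of a forest path in time $\Oh(j\log n)$.

\paragraph{Labelled forests.}
Consider a forest whose vertices carry fixed labels from $\mathbb F_2^{w}$, where $w=\Oh(\log n)$. Every edge is \emph{solid} or \emph{dashed}, and some solid edges are \emph{real}. If the labels of a tree sum to zero, the \emph{value} of one of its edges is the sum of the labels on either side of that edge. Appendix~\ref{app:top} proves the following.

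\begin{lemma}\label{lem:top}
Such a forest of size $n^{\Oh(1)}$ can be maintained under links, cuts, and creation and removal of isolated vertices, in time $\Oh(\log n)$ per operation. In the same time, given a vertex $p$ of a tree with label sum zero, one can find a real edge of nonzero value in the solid component of $p$, or report that there is none. Labels are only added and tested for equality.
\end{lemma}

\paragraph{Dynamic biconnectivity.}
The next result is used only for Theorems~\ref{thm:det} and~\ref{thm:detour}.

\begin{theorem}[{\cite[Theorem 2.3]{DPRSW}, building on~\cite{HNRS}}]\label{thm:bc}
There is a deterministic data structure that inserts, deletes, marks and unmarks edges of an $n$-vertex graph, and finds a marked edge in the block of a given edge if there is one. Each operation takes amortized time $\Oh(\log^2n\log^2\log n)$.
\end{theorem}

\paragraph{Dynamic treewidth.}
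A \emph{$k$-tetrahedron} is a graph obtained from $K_4$ by subdividing every edge at least $k$ times. The following consequence of~\cite{Korhonen} is used only for detours, and is proved in Appendix~\ref{app:tw}.

\begin{lemma}\label{lem:tw}
Let $H$ be a dynamic graph whose treewidth is promised to stay $\Oh(k)$. In deterministic amortized time $2^{\Oh(k)}\log n$ one can update $H$, test whether it contains a $k$-tetrahedron as a subgraph, and compute the minimum and maximum length of a path between two given vertices.
\end{lemma}

\section{Dynamic $(s,t)$-Path}

We prove the static reduction in Section~\ref{ssec:static} and use it to maintain the subgraph $H$ in Section~\ref{ssec:blocks}. Section~\ref{ssec:ears} shows how to find edges to move into $H$, and Section~\ref{ssec:final} proves Theorems~\ref{thm:main} and~\ref{thm:det}. Until the final proofs we treat the static algorithm as an exact \emph{oracle}, always called with parameter $k$. It can also test for an $(s,t)$-path of length at least $j\le k$: attach a path of length $k-j$ to $t$.

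\subsection{Extracting small representatives from graphs without very long paths}\label{ssec:static}

Let $J$ be a graph with a \emph{boundary} $X\subseteq V(J)$. A \emph{context} is a graph $\Gamma$ with $V(\Gamma)\cap V(J)\subseteq X$, together with distinct vertices $s,t\in V(\Gamma)$. Put
\[\Gamma\oplus J=(\Gamma\cup J)-(X\setminus V(\Gamma)).\]
Thus a context may also forbid boundary vertices. A subgraph $J'\subseteq J$ containing $X$ \emph{represents} $(J,X)$ if for every context in which $\Gamma\oplus J$ has a long $(s,t)$-path, so does $\Gamma\oplus J'$. This relation is transitive, and every graph between $J'$ and $J$ also represents $(J,X)$.

\begin{theorem}\label{thm:sparse}
Let $L\ge k$ and $|X|\le L$, and suppose that every path in $J$ has at most $L$ vertices. Then a subgraph with $L^{\Oh(\log L)}$ vertices that represents $(J,X)$ can be computed in time polynomial in $|V(J)|+L$, given the oracle.
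\end{theorem}

Let $\nu=|V(J)\setminus X|$. Take a depth-first search forest of $J-X$, so that every vertex has at most $L$ ancestors. Give the $i$-th vertex in postorder the weight $2^i$, and give weight zero to vertices outside $J-X$. A \emph{canonical path} is a long $(s,t)$-path of minimum weight in $\Gamma\oplus J$, for some context. Deleting a vertex of $J-X$ that lies on no canonical path yields a representing subgraph. We will find such a vertex whenever $\nu$ is large.

\paragraph{Pieces.}
Let $r\ge2$ be the least even integer with $3(4/3)^{r/2-1}>L$, and put
\[M=2\bigl(16rL^6+(10rL+1)\,r\,(2L)^{16}\bigr).\]
So $r=\Oh(\log L)$ and $M=L^{\Oh(1)}$. For $0\le j\le r$, let $X_j$ consist of $X$ and all vertices with more than $\nu/M^j$ descendants. The lowest vertices of $X_j\setminus X$ have disjoint subtrees, so $|X_j|\le 2LM^j$. The components of $J-X_j$ are the \emph{$j$-pieces}. Each is a full subtree with at most $\nu/M^j$ vertices, and hence an interval of the postorder.

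The neighbors of a $j$-piece lie in $X$ or on one root path, so there are at most $2L$ of them. By first choosing the deepest member of a sequence (any member, if all lie in $X$), we get:
\begin{equation}\label{eq:count}
\text{at most $(2L)^{p+1}M^j$ sequences of $p$ vertices lie in the neighborhood of a common $j$-piece.}
\end{equation}

Let $P$ be a canonical path and $A\subseteq V(J)\setminus X$. A \emph{segment} of $P$ through $A$ is a maximal subpath inside $A$, extended by one edge at both ends. Its \emph{type} is $(x,y,\ell)$, where $x,y$ are its ends and $\ell$ is the minimum of $k$ and its length. A piece $C$ \emph{realizes} this type if $x,y\in N(C)$ and some $(x,y)$-path of length at least $\ell$ has a nonempty interior contained in $C$. For each $j$ and each type, the first $L^2+1$ $j$-pieces realizing it, in postorder, are \emph{preferred} for it. If there are fewer, all of them are preferred.

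\begin{lemma}\label{lem:pref}
If a canonical path has a segment through a $j$-piece $C$, then $C$ is preferred for the type of that segment.
\end{lemma}
\begin{proof}
The path has at most $|X|$ segments through $V(J)\setminus X$, and hence at most $L^2$ vertices there. If $C$ is not preferred, then some earlier $j$-piece realizes the type and is disjoint from the path. Reroute the segment through that piece. The path stays long and its weight drops, a contradiction.
\end{proof}

By~\eqref{eq:count}, at most $16L^6M^j$ $j$-pieces are preferred for some type. For $j\ge1$, call a $j$-piece \emph{exceptional} if it is preferred for a type with both ends in $X_{j-1}$. Those ends are then neighbors of the enclosing $(j-1)$-piece, so at most $16L^6M^{j-1}$ $j$-pieces are exceptional. Summing over $j$,
\begin{equation}\label{eq:exc}
\text{the exceptional pieces contain at most $16rL^6\nu/M$ vertices.}
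\end{equation}

\paragraph{Thin and thick cells.}
We call the $r$-pieces \emph{cells}, and write $C^j(W)$ for the $j$-piece containing a cell $W$. The cell is \emph{thin} if for some $j\in\{1,\dots,r\}$, a set $Y$ of at most four vertices outside $W$ meets all paths from $W$ to $X_j$ in $J-X_{j-1}$. Otherwise it is \emph{thick}. This can be decided in polynomial time.

\begin{lemma}\label{lem:thin}
Let $W$ be a thin cell contained in no exceptional piece. In polynomial time, given the oracle, we can mark $L^{\Oh(1)}$ vertices that include every vertex of $W$ lying on a canonical path.
\end{lemma}
\begin{proof}
Take $j$ and $Y$ as in the definition, and let $A$ be the component of $J-X_{j-1}-Y$ containing $W$. Then $A\subseteq C^j(W)$, $N(A)\subseteq Y\cup X_{j-1}$ and $|N(A)|\le 2L+4$. Let $P$ be a canonical path meeting $A$. A segment through $A$ with both ends in $X_{j-1}$ would be a segment through $C^j(W)$, and this piece would be exceptional by Lemma~\ref{lem:pref}. So every segment through $A$ has an end in $Y$, and there are at most eight of them.

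Consequently $P-A$ consists of at most nine paths, some possibly trivial. The \emph{pattern} $\sigma$ of $P$ records their lengths, capped at $k$, their ends, and which ends are $s$ and $t$. An end outside $N(A)$ must be $s$ or $t$, and is recorded only as such. There are $L^{\Oh(1)}$ possible patterns.

For $A'\subseteq A$, build a graph $J_\sigma(A')$ as follows. Take disjoint paths with the recorded ends and lengths and with new inner vertices. Add $J[A']$ and the edges of $J$ from $A'$ to the recorded ends. Call $A'$ \emph{feasible} if this graph has a long $(s,t)$-path. Supersets of feasible sets are feasible. So the lightest feasible set $A_\sigma$, if there is one, is found by trying to discard the vertices of $A$ from the heaviest down, with one oracle call each.

For the pattern of $P$, the set $V(P)\cap A$ is feasible. Conversely, an $(s,t)$-path in $J_\sigma(A_\sigma)$ uses all or none of the edges of each recorded path. A long one therefore lifts to a long $(s,t)$-path of $\Gamma\oplus J$ within $(V(P)\setminus A)\cup A_\sigma$. As $P$ is canonical and distinct subsets of $A$ have distinct weights, $V(P)\cap A=A_\sigma$. It suffices to mark all sets $A_\sigma$ of size at most $L^2$.
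\end{proof}

\begin{lemma}\label{lem:thick}
The thick cells contain at most $(10rL+1)\,r\,(2L)^{16}\nu/M$ vertices.
\end{lemma}
\begin{proof}
Let $W$ be thick and $1\le j\le r$. Menger's theorem gives a \emph{fan} of five paths from $W$ to $X_j$ in $J-X_{j-1}$ that are disjoint outside $W$. We take each to meet $W$ and $X_j$ only in its ends. Let $R_j(W)\subseteq N(C^j(W))$ be the set of their five last vertices.

The $r$ fans of $W$ meet at most $5rL$ other cells. A graph with an orientation of out-degree at most $d$ is $(2d+1)$-colorable. Hence the thick cells split into $10rL+1$ classes so that no fan of a cell meets another cell of its class. We fix one class and show that its cells contain at most $r(2L)^{16}\nu/M$ vertices.

Contract every cell of the class to a vertex, called a \emph{hub}. Hubs are pairwise nonadjacent, the paths of each fan remain disjoint except at their hub, and every cycle has at most $L$ vertices. For $2\le j\le r$ we have:
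\begin{quote}
$(\ast)$ If $R_{j-1}(W)=R_{j-1}(W')$, then the hubs $W$ and $W'$ lie in the same $(j-2)$-piece, and no set of at most two other vertices separates them inside it.
\end{quote}
Indeed, both fans avoid $X_{j-2}$, and two vertices destroy at most two paths of each fan. So one of the five ends is still reached from both hubs.

We define \emph{rich} $j$-pieces for even $j$. The rich $r$-pieces are the hubs. For $j<r$, a $j$-piece is rich if it contains a cycle through at least $3(4/3)^{(r-j)/2-1}$ hubs. By the choice of $r$, no $0$-piece is rich. The \emph{signature} of a rich $r$-piece $W$ is $R_{r-1}(W)$. For a rich $j$-piece with $2\le j<r$, fix a witnessing cycle and three hubs $W_1,W_2,W_3$ on it. Its signature is $(R_{j-1}(W_1),R_{j-1}(W_2),R_{j-1}(W_3))$. By~\eqref{eq:count}, there are at most $(2L)^{16}M^{j-1}$ signatures at level $j$. We claim that any three rich $j$-pieces with the same signature lie in a rich $(j-2)$-piece. By $(\ast)$ they lie in a common $(j-2)$-piece, and we work inside it.

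Suppose first that $j=r$, and call the hubs $W_1,W_2,W_3$. By $(\ast)$, some cycle $Q$ contains $W_1$ and $W_2$. If $W_3\notin Q$, take a largest family of paths from $W_3$ to $Q$ that are disjoint except at $W_3$ and stop on reaching $Q$. If there are three, then two of them end on the same closed arc of $Q$ between $W_1$ and $W_2$. Otherwise a smallest set avoiding $W_3$ and meeting all paths from $W_3$ to $Q$ has at most two vertices. By $(\ast)$ it is $\{W_1,W_2\}$, so there are two paths, ending at $W_1$ and $W_2$. In both cases we replace the part of an arc between two ends by the two paths, and obtain a cycle through all three hubs.

Suppose now that $j<r$. Take the cycles $Q,Q'$ of two of the pieces, with chosen hubs $W_i$ and $W_i'$. A set of at most two vertices misses one of the three pairs $\{W_i,W'_i\}$, and by $(\ast)$ does not separate it. So there are three disjoint paths from $Q$ to $Q'$, each meeting the cycles only in its ends. For each two of these paths, form a cycle using the arcs of $Q$ and $Q'$ that contain the ends of the third. Every vertex of $Q\cup Q'$ lies on at least two of the three resulting cycles. If $Q$ and $Q'$ have at least $g$ hubs each, one of these cycles has at least $4g/3$. This proves the claim.

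For every hub $W$ there is an even $j\ge2$ such that $C^j(W)$ is rich and $C^{j-2}(W)$ is not. By the claim, at most $2(2L)^{16}M^{j-1}$ $j$-pieces arise in this way, each with at most $\nu/M^j$ original vertices. Summing over the $r/2$ values of $j$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Mark $X_r$, and apply Lemma~\ref{lem:thin} to every preferred thin cell contained in no exceptional piece. This marks at most $\mu=L^{\Oh(1)}M^r=L^{\Oh(\log L)}$ vertices. By~\eqref{eq:exc}, Lemma~\ref{lem:thick} and the choice of $M$, at most $\nu/2$ vertices lie in exceptional pieces or thick cells. So if $\nu>2\mu$, some unmarked vertex lies in a thin cell contained in no exceptional piece. It lies on no canonical path: by Lemma~\ref{lem:thin} if its cell is preferred, and by Lemma~\ref{lem:pref} otherwise. Delete it and start again, until $\nu\le2\mu$.
\end{proof}

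\subsection{Dynamic blocks without long cycles}\label{ssec:blocks}

\begin{theorem}\label{thm:blocks}
One can maintain a graph $H$ with no cycle of length at least $2k$, together with a spanning forest $F_H$ held in a spanning forest structure, under the following operations.
\begin{itemize}[nosep]
\item \tsc{Remove}$(e)$: delete the edge $e$.
\item \tsc{Test}$(f,j)$, for $f\in E(H)$ and $j\le k$: report whether the ends of $f$ are joined in $H$ by a path of length at least $j$.
\item \tsc{TryInsert}$(e,f)$, where $e\notin E(H)$ and $f$ is an edge in the block of $e$ in $H+e$, possibly $e$ itself: reject if the ends of $f$ are joined by a long path in $H+e$, and insert $e$ otherwise.
\end{itemize}
An operation takes amortized time $k^{\Oh(\log k)}\log n$ and, amortized, $k^{\Oh(\log k)}$ oracle calls on graphs with $k^{\Oh(\log k)}$ vertices. The spanning forest structure is updated once for each change of $H$.
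\end{theorem}

By Fact~\ref{fact}(a), an accepted insertion creates no cycle of length at least $2k$. By Fact~\ref{fact}(b), paths within a block of $H$ have at most $4k^2$ vertices. \tsc{TryInsert} will tentatively add one edge that merges a chain of fewer than $2k$ blocks. Thus, at all times, a path within a block has at most $\Lambda=16k^3$ vertices.

\paragraph{Nodes.}
We keep an elimination tree of every block. A vertex may have many children, so we do not store parent pointers. For each block and each of its non-root vertices $v$ there is a \emph{node}, also written $v$. It stores the vertex, $S_v$, $h_v$ and a pointer to a tallest child. Its \emph{size} is $|S_v|$.

For $y\in S_v$ we call the pair $vy$ a \emph{fill edge}, \emph{owned} by the node $v$. Every edge of $H$ is a fill edge, and so is every pair inside a set $S_u$, by Observation~\ref{obs:elim}(a). Two blocks cannot share two vertices, so a fill edge determines its block and its owner. We store the edges of $H$ and the owners of fill edges in dictionaries. For each pair $xy$ we also store the set
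\[\Ll(xy)=\{\text{nodes } u: x,y\in S_u\},\]
sorted by height. Empty sets are not stored.

Owners tell us which of two members of $S_v$ is lower. So we can find the parent of a node, and list the ancestors of both ends of a given edge, in time $h^{\Oh(1)}\log n$ in a tree of height $h$.

\paragraph{Rebuilding.}
The trees change in three situations: a block $B$ is reordered, a new edge $e$ creates a $2$-connected block $B$, or an edge $e$ is deleted from a $2$-connected block $B$. In the last two we are given a path $R$ in $B-e$ between the ends of $e$. The blocks of $B-e$ then form a chain glued at vertices of $R$, and each contains an edge of $R$.

In each old block inside $B$, suppose we are given an ancestor-closed set of at least two vertices, including the vertices of $R$ in that block. Let $U$ be the union of these sets.

\begin{lemma}\label{lem:rebuild}
Given an order on $U$, in time $|U|^{\Oh(1)}\log n$ we can switch to the trees of the new blocks defined by placing $U$ on top, in that order, and ordering the other vertices consistently with the old trees. A node $u$ outside $U$ keeps its subtree, the set $S_u$, and the edges of its block incident with $C_u$.
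\end{lemma}
\begin{proof}
The ends of $e$ and the gluing vertices lie in $U$. So each component of $B-U$, with its incident edges, lies in a single old block and in a single new block. These components are the sets $C_u$ of the highest old nodes outside $U$. This gives the last assertion.

The \emph{torso} is the graph on $U$ in which $x$ and $y$ are adjacent if $xy$ is an edge of the updated graph or $\Ll(xy)$ contains a node outside $U$. We compute it by inspecting at most $|U|+1$ entries of each set. The paths of the torso are the paths of the updated graph between vertices of $U$, with excursions outside $U$ replaced by edges, at least as far as connectivity is concerned: for every $Z\subseteq U$, deleting $Z$ separates the same pairs of $U\setminus Z$ in both graphs. It follows that the blocks of the torso are the traces of the new blocks on $U$. Within such a trace, $S_v$ is the set of vertices above $v$ that can be reached from $v$ by a torso path with all inner vertices below $v$.

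Remove the old nodes of $U$ and create the new ones in increasing order, updating the dictionaries. By Observation~\ref{obs:elim}, every child of a node $v$ lies in $\Ll(vy)$ for some $y\in S_v$, and these sets contain only proper descendants of $v$. Their tallest member gives $h_v$ and a tallest child.
\end{proof}

The next lemma keeps the trees shallow. Write $\lambda(C)$ for the largest number of vertices on a path in $H[C]$. For an absolute constant $c$ fixed in the proof, put
\[\Phi=\sum_{B}\ \sum_{v\in V(B)}\lambda(C_v)\,h_v^{\,c}\qquad\text{and}\qquad D=4^{c+2}\Lambda^3,\]
where $B$ ranges over the blocks.

\begin{lemma}[Flattening]\label{lem:flat}
If the tree of a block $B$ has height $h>D$, then it can be reordered so that $\Phi$ drops by at least $h^c$. This takes time $\Oh(h^c\log n)$ and creates nodes of total size at most $h^c$.
\end{lemma}
\begin{proof}
Let $Y$ consist of the top $m=\lceil h/2\rceil$ vertices of a longest root-to-leaf path. They all have height at least $h/2$. Call a connected vertex set \emph{heavy} if it contains more than $m/(2\Lambda)$ vertices of $Y$.

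We construct a set $Z$ by a procedure \tsc{Visit}$(A,z)$, where $A$ is heavy and $z\in A$. It adds $z$ to $Z$. Then, for each heavy component $A'$ of $B[A]-z$, it chooses a neighbor $z'\in A'$ of $z$ and calls \tsc{Visit}$(A',z')$. We start with $V(B)$ and the root. At the end, no component of $B-Z$ is heavy. Each branch of the recursion traces a path of $B$, and the leaves correspond to disjoint heavy sets. Hence $|Z|\le2\Lambda^2<h$.

To implement this, let $U$ be the set of ancestors of $Y\cup Z$ for the current $Z$, so $|U|\le h^2$. The sets $A'$ are components of $B-Z$, and we read their intersections with $U$ from the torso. In the torso, $z$ has a neighbor $y\in A'$. If $zy\in E(H)$, take $z'=y$. Otherwise some $u\in\Ll(zy)$ lies outside $U$, and $C_u\subseteq A'$. As long as $uz\notin E(H)$, the set $\Ll(uz)$ is nonempty, because it contains a child of $u$; replace $u$ by any of its members. After at most $h$ steps we reach a neighbor $z'$ of $z$. The edge $zz'$ gives access to the ancestors of $z'$.

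Finally, move $Z$ to the top using Lemma~\ref{lem:rebuild}. All of this takes time $h^{\Oh(1)}\log n$ and creates nodes of total size $h^{\Oh(1)}$, with absolute exponents. We let $c\ge1$ bound both exponents.

By Observation~\ref{obs:elim}(c), no term of $\Phi$ with $v\notin Z$ increases, and the new terms with $v\in Z$ sum to at most $2\Lambda^3(2h)^c$. Fix $p\le\Lambda$, and consider the vertices $v\in Y\setminus Z$ with $\lambda(C'_v)=\lambda(C_v)=p$. Let $v_0$ be the highest of them in the old tree. Each of their sets $C'_v$ is connected, avoids $Z$, and contains a longest path of $B[C_{v_0}]$. By Fact~\ref{fact}(c), all these vertices lie in one component of $B-Z$. So there are at most $m/(2\Lambda)$ of them.

Summing over $p$, at least $m/2-|Z|$ vertices of $Y\setminus Z$ satisfy $\lambda(C'_v)<\lambda(C_v)$. Therefore $\Phi$ drops by at least
\[(h/4-2\Lambda^2)(h/2)^c-2\Lambda^3(2h)^c\ \ge\ h^c.\qedhere\]
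\end{proof}

\paragraph{Representatives.}
Put $L=D+2$. For a node $v$, let $J_v$ consist of the edges of its block with an end in $C_v$. The node stores a subgraph $J^\star_v$ with $L^{\Oh(\log L)}=k^{\Oh(\log k)}$ vertices that represents $(J_v,S_v\cup\{v\})$.

For distinct $x,y\in S_v$, the node also stores the maximum length $\ell_v(x,y)$, capped at $k$, of an $(x,y)$-path in $J_v$ with interior in $C_v$. The oracle computes it from $J^\star_v$, using contexts that consist of the isolated vertices $x,v$ and a path starting at $y$. We keep the sets
\[\Mm(v,x,y,j)=\{\text{nodes }u:\ v,x,y\in S_u\text{ and }\ell_u(x,y)=j\},\]
where $v$ may equal $x$ or $y$. By Lemma~\ref{lem:rebuild}, the data of a node stay valid for as long as the node exists.

\begin{lemma}\label{lem:dp}
Suppose that the tree has height at most $L$, and that these data are available for all proper descendants of $v$. Then they can be computed for $v$ in time $k^{\Oh(\log k)}\log n$, with $k^{\Oh(\log k)}$ oracle calls on graphs with $k^{\Oh(\log k)}$ vertices.
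\end{lemma}
\begin{proof}
For all distinct $x,y\in S_v\cup\{v\}$ and all $j\le k$, pick $L^3+1$ nodes from $\Mm(v,x,y,j)$, or all of them if there are fewer. The picked nodes are proper descendants of $v$. Let $J^\circ$ consist of the vertices $S_v\cup\{v\}$, the edges from $v$ to $S_v$, and the graphs $J_u$ of the picked nodes.

We claim that $J^\circ$ represents $(J_v,S_v\cup\{v\})$. Take a long $(s,t)$-path $P$ in $\Gamma\oplus J_v$ with the fewest edges outside $\Gamma\cup J^\circ$. It has at most $L^2$ vertices in $C_v\setminus\{v\}$, so it meets $C_u$ for at most $L^3$ proper descendants $u$ of $v$. An edge of $P$ outside $\Gamma\cup J^\circ$ would lie on a segment through $C_{u'}$ for an unpicked child $u'$, with some ends $x,y$. Then $L^3+1$ nodes were picked from $\Mm(v,x,y,\ell_{u'}(x,y))$, and for one of them $C_u$ avoids $P$. Rerouting the segment through $C_u$ keeps the path long, contrary to the choice of $P$.

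The highest picked nodes have disjoint and mutually nonadjacent sets $C_u$. We may therefore replace their graphs $J_u$ by $J^\star_u$ one at a time, each time regarding the rest of the graph as the context. Adding $J^\star_u$ for the other picked nodes does no harm. So the union of all picked $J^\star_u$, with the boundary and the edges from $v$ to $S_v$, represents $(J_v,S_v\cup\{v\})$. It has $k^{\Oh(\log k)}$ vertices, and Theorem~\ref{thm:sparse} reduces it to $J^\star_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Between operations, all trees have height at most $D$. To \emph{clean up}, flatten the affected blocks until this holds again. Only then apply Lemma~\ref{lem:dp} to the nodes that lack a representative, in order of increasing height.

For \tsc{Test}$(st,j)$, move $t$ to the top and $s$ just below it, with $U$ the set of their ancestors. The height is now at most $L$, so we can compute representatives for the new nodes. The graph $J_s$ is the whole block, with boundary $\{s,t\}$. One oracle call on $J^\star_s$, with a path of length $k-j$ attached to $t$, gives the answer. Then clean up.

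For \tsc{Remove}$(e)$, first update $F_H$. If $e$ was a bridge, destroy its node. Otherwise the path $R$ in $F_H$ between the ends of $e$ has fewer than $2k$ edges. Rebuild, with $U$ the set of ancestors of $V(R)$ in any order, and clean up.

For \tsc{TryInsert}$(e,f)$, if the ends of $e$ are disconnected in $H$, accept and create one node. Otherwise let $R$ be the path between them in $F_H$. If $R$ has at least $2k-1$ edges, reject; this is correct by Fact~\ref{fact}(a). If not, insert $e$ by rebuilding, taking the ancestors of $V(R)$ in each block that contains an edge of $R$. Clean up and call \tsc{Test}$(f,k)$. If the test is positive, delete $e$ by rebuilding with the same path $R$, clean up, and reject. The spanning forest structure is told about $e$ only on acceptance.

Apart from flattening, an operation performs $\Oh(1)$ rebuilds. Each has $|U|\le 2kD$ and leaves heights at most $D+|U|$, so it raises $\Phi$ by $k^{\Oh(1)}$. Initially $\Phi=0$, and it is never negative. By Lemma~\ref{lem:flat}, the trees are therefore maintained in amortized time $k^{\Oh(1)}\log n$, and
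\begin{equation}\label{eq:recourse}
\text{the nodes created have amortized total size $k^{\Oh(1)}$ per operation.}
\end{equation}
Lemma~\ref{lem:dp} is applied at most once to each node, which gives the stated bounds.
\end{proof}

\subsection{Finding cycles that leave a block}\label{ssec:ears}

Let $H\subseteq G$ be held in the structure of Theorem~\ref{thm:blocks}, and call the edges of $E(G)\setminus E(H)$ \emph{pending}. Let $G'$ consist of $F_H$ and the pending edges. A second spanning forest structure maintains a spanning forest $F$ of $G'$. A change of $G$ or $H$ causes $\Oh(1)$ changes of $G'$. An \emph{exit} of a block $B$ of $H$ is an edge of $E(B)\cap E(F_H)$ that is not a bridge of $G'$.

\begin{lemma}\label{lem:exit}
A block $B$ of $H$ without exits is a block of $G$.
\end{lemma}
\begin{proof}
Otherwise $G$ has a path between two distinct vertices $a,b$ of $B$ that uses no edge of $B$. Replace each of its edges that lies in $H$ by the path of $F_H$ with the same ends. That path stays in the block of the replaced edge, so $a$ and $b$ are connected in $G'-E(B)$. The path of $F_H$ from $a$ to $b$ lies in $B$, and hence all its edges are exits.
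\end{proof}

Each edge $e$ receives a label $\rho(e)$ when it is inserted into $G$. For now we treat the labels as independent indeterminates over $\mathbb F_2$, and charge unit cost for adding and comparing linear forms in them. They will be replaced by random vectors in the final proof.

\begin{lemma}\label{lem:findexit}
With amortized overhead $k^{\Oh(1)}\log n$ per operation, we can support the query \tsc{FindExit}$(st)$ in time $\Oh(\log n)$. Given $st\in E(H)$, it returns an exit of the block of $st$, or \textsf{Null} if there is none.
\end{lemma}
\begin{proof}
We expand each vertex of $F$ into a tree that groups its edges by block, and store the resulting forest $\widetilde F$ using Lemma~\ref{lem:top}. The vertices of $\widetilde F$ include the vertices of $G$, the nodes, and two \emph{ports} $(x,y)$ and $(y,x)$ for every fill edge $xy$. The port $(x,y)$ is \emph{at} $x$. Each node $v$ contributes the following edges:
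\begin{itemize}[nosep]
\item a dashed edge from the node $v$ to the vertex $v$;
\item for each $y\in S_v$, a solid edge from the port $(v,y)$ to the node $v$;
\item for each $y\in S_v$, a solid edge from $(y,v)$ to $(y,x)$, for one fixed $x\in S_v\setminus\{y\}$; if $S_v=\{y\}$, a dashed edge from $(y,v)$ to the vertex $y$ instead.
\end{itemize}
Every port has exactly one outgoing edge in this list. An edge from $(y,v)$ to $(y,x)$ moves the second coordinate strictly up the elimination tree. So, by Observation~\ref{obs:elim}(b), the ports at $y$ of one block, together with the node $y$ of that block if it exists, form a solid tree. This tree is attached to the vertex $y$ by one dashed edge.

The \emph{attachments} of an edge $e=xy$ of $G'$ are the ports $(x,y),(y,x)$ if $e\in E(F_H)$, and the vertices $x,y$ if $e$ is pending. If $e\in E(F)$, join its attachments. Otherwise give each attachment a new pendant leaf with label $\rho(e)$. These one or two edges \emph{stand for} $e$. They are solid and real if $e\in E(F_H)$, and dashed otherwise. All other labels are zero.

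The graph $\widetilde F$ is a forest, and in each of its trees the labels cancel in pairs. An edge standing for $f\notin E(F)$ has value $\rho(f)$. The edge standing for $f\in E(F)$ has value $\sum\rho(e)$, taken over the other edges $e$ of $G'$ in the fundamental cut of $f$. In both cases the value is nonzero exactly when $f$ is not a bridge of $G'$.

Let $B$ be the block of $st$, and consider the solid component of the port $(s,t)$. Its real edges stand for edges of the spanning tree $F_H\cap B$ of $B$. If this tree is contained in $F$, then all its edges are represented in the component. If not, follow the tree from $s$ to a first edge outside $F$. That edge is an exit, and it is represented in the component. So Lemma~\ref{lem:top} finds an exit whenever one exists.

A change of $G'$ alters $\Oh(1)$ edges of $\widetilde F$, and creating or destroying a node $v$ alters $\Oh(|S_v|)$ edges. We apply these changes after each operation, cuts before links. The time bound follows from~\eqref{eq:recourse}.
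\end{proof}

\subsection{The data structure}\label{ssec:final}

We instantiate the structures of Theorem~\ref{thm:blocks} and Lemma~\ref{lem:findexit}. \tsc{Insert} makes the new edge pending. \tsc{Delete} discards the edge if it is pending, and calls \tsc{Remove} otherwise. If $st\notin E(G)$, then \tsc{LongPath}$(s,t)$ inserts this edge first and deletes it before returning. The rest of the query is Algorithm~\ref{alg}.

\begin{algorithm}
\caption{\tsc{LongPath}$(s,t)$, assuming $st\in E(G)$}\label{alg}
\begin{algorithmic}[1]
\If{$st$ is pending and \tsc{TryInsert}$(st,st)$ rejects} \Return \textbf{Yes}\EndIf
\Loop
\State $f\gets\tsc{FindExit}(st)$
\If{$f=\textsf{Null}$} \Return \tsc{Test}$(st,k)$\EndIf
\State trace a cycle $Q$ of $G'$ through $f$, stopping after $2k$ edges\label{l:cycle}
\If{$Q$ has at least $2k$ edges} \Return \textbf{Yes}\EndIf
\For{each pending edge $e$ of $Q$}
\If{the ends of $e$ are disconnected in $H$} \tsc{TryInsert}$(e,e)$\EndIf
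\EndFor
\State $e\gets$ an edge of $Q-f$ whose ends are disconnected in $F_H-f$\label{l:cross}
\If{\tsc{TryInsert}$(e,st)$ rejects} \Return \textbf{Yes}\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

To perform line~\ref{l:cycle}, delete $f$ from $G'$, follow the path of $F$ between its ends, and insert $f$ again. The path exists because $f$ is not a bridge of $G'$.

\begin{lemma}\label{lem:sound}
Algorithm~\ref{alg} answers correctly, and every iteration but the last moves a pending edge into $H$.
\end{lemma}
\begin{proof}
Throughout the loop $st\in E(H)$. Let $B$ be its block in $H$, and let $B^*\supseteq B$ be its block in $G$. If there is no exit, then $B=B^*$ by Lemma~\ref{lem:exit}, and \tsc{Test} gives the right answer. Otherwise $Q$ shares the edge $f$ with $B^*$, so $Q\subseteq B^*$. If $Q$ has at least $2k$ edges, Fact~\ref{fact}(a) gives a long $(s,t)$-path.

The insertions in the \textbf{for} loop add bridges to $H$. They are accepted, extend $F_H$, and leave $B$ unchanged. Afterwards all vertices of $Q$ lie in one tree of $F_H$. The edge $f$ splits this tree into two sides, and the cycle $Q$ must cross between them a second time. So the edge $e$ in line~\ref{l:cross} exists. It lies in $G'$ but not in $F_H$, hence it is pending. The cycle that $e$ closes in $F_H$ contains $f$, so $e$ and $st$ lie in one block of $H+e$, as \tsc{TryInsert} requires. A rejection, here or in the first line, certifies a long $(s,t)$-path in a subgraph of $G$. Otherwise $e$ enters $H$.
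\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider first the \emph{ideal} execution, with indeterminate labels and an exact oracle. It is correct by Lemma~\ref{lem:sound}. Each operation creates at most one pending edge, and an edge of $H$ never becomes pending. Hence $q$ operations cause $\Oh(q)$ iterations, $\Oh(q)$ calls to Theorem~\ref{thm:blocks}, and $\Oh(q)$ updates of the two spanning forest structures. Each iteration spends a further $\Oh(k\log n)$ time on the cycle $Q$.

In the actual execution, $\rho(e)$ is drawn uniformly from $\mathbb F_2^w$. Each oracle call is answered by the majority of $\Oh(\log n+\log^2k)$ runs of the static algorithm. The two executions agree until an oracle answer is wrong or two different linear forms compare as equal. The ideal execution does not depend on the values of the labels, so each of its $qk^{\Oh(1)}\log n$ comparisons goes wrong with probability at most $2^{-w}$. It makes $qk^{\Oh(\log k)}$ oracle calls. For a suitable $w=\Oh(\log n)$ and a suitable number of runs, the executions differ with probability at most $qn^{-\gamma}$.

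Adding the costs gives the stated time. To make the time bound hold also after an error, we count the spanning forest updates and all other steps, and answer arbitrarily from then on if either count exceeds its bound for the ideal execution. All dictionaries start empty, which gives the initialization time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Use Theorem~\ref{thm:blocks} with parameter $2k$ and the spanning forest structure of~\cite{HLT}. In place of Section~\ref{ssec:ears}, keep $G$ in the structure of Theorem~\ref{thm:bc}, with the pending edges marked. A query again inserts $st$ temporarily if it is absent. While the block $B^*$ of $st$ in $G$ has a marked edge $e$, call \tsc{TryInsert}$(e,e)$. A rejection shows that $B^*$ has a cycle of length more than $2k$, so we answer \textbf{Yes} by Fact~\ref{fact}(a). On acceptance we unmark $e$. When no marked edge is left in $B^*$, we have $B^*\subseteq H$ and return \tsc{Test}$(st,k)$. Every iteration but the last is charged to the insertion of the edge it unmarks.
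\end{proof}

\section{Dynamic $(s,t)$-Detour}

For detours we follow the algorithm of~\cite{DPRSW} and change its rule for rejecting edges. That algorithm tests whether the treewidth exceeds a threshold, which causes the factor $2^{\Oh(k^3)}$. We test directly for the subgraph that forces a detour. Let $G_{s,t}$ be the subgraph induced by the vertices that lie on $(s,t)$-paths. We may assume $k\ge1$.

\begin{theorem}[{Bez\'akov\'a, Curticapean, Dell and Fomin~\cite[Section 3]{BCDF}}]\label{thm:bcdf}
A graph with no $k$-tetrahedron as a subgraph has treewidth $\Oh(k)$. If $G_{s,t}$ contains a $k$-tetrahedron, then $G$ has an $(s,t)$-path of length at least $\dist_G(s,t)+k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:detour}]
We keep a subgraph $H\subseteq G$ with no $k$-tetrahedron in the structure of Lemma~\ref{lem:tw}. Its treewidth is $\Oh(k)$, even with one extra edge. We keep $G$ in the structure of Theorem~\ref{thm:bc}, with the edges outside $H$ marked. New edges start marked, and deleted edges are removed from both structures.

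On a query, temporarily add $st$ to the biconnectivity structure as an unmarked edge if it is absent. While the block of $st$ has a marked edge $e$, insert $e$ into $H$. If a $k$-tetrahedron appears, it is $2$-connected and contains $e$, so it lies in the block of $st$ in $G+st$. This block is $G_{s,t}+st$. As the tetrahedron is a subgraph of $G$, it lies in $G_{s,t}$. We then remove $e$ from $H$ and answer \textbf{Yes}, by Theorem~\ref{thm:bcdf}. If no tetrahedron appears, we unmark $e$.

When the block has no marked edge left, all $(s,t)$-paths of $G$ lie in $H$. We answer \textbf{Yes} exactly when such paths exist and their maximum and minimum lengths differ by at least $k$. Every iteration but the last unmarks an edge, so an operation makes amortized $\Oh(1)$ calls to the two structures.
\end{proof}

\section{Conclusions}

Dynamic \tsc{Long $(s,t)$-Path} reduces to small static instances and a constant number of spanning forest updates per operation. We did not settle the following points.
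\begin{itemize}
\item The factor $k^{\Oh(\log k)}$ comes only from Theorem~\ref{thm:sparse}. A polynomial bound there would make the overhead over the static algorithm polynomial in $k$.
\item The term $\Oh(\spf(n))$ relies on random labels, and all our bounds are amortized.
\item Theorem~\ref{thm:detour} neither matches the static dependence on $k$ nor avoids biconnectivity. A block without a long detour can contain arbitrarily long paths, so Sections~\ref{ssec:static} and~\ref{ssec:blocks} do not apply to it.
\end{itemize}

\appendix

\section{Labelled forests}\label{app:top}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
We use top trees~\cite{AHLT}. They decompose each tree hierarchically into \emph{clusters}, which are subtrees with at most two boundary vertices. If a cluster has two, the path between them is its \emph{cluster path}. A link, a cut, or making a given vertex the only boundary vertex of the root cluster takes $\Oh(\log n)$ time and $\Oh(\log n)$ joins and splits of clusters.

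Each cluster stores the sum of the labels of its non-boundary vertices, and whether its cluster path is entirely solid. Fix a boundary vertex $a$. The \emph{partial value} of an edge is the sum of the labels of those non-boundary vertices of the cluster that the edge separates from $a$. Among the real edges in the solid component of $a$ within the cluster, we store, with their partial values:
\begin{itemize}[nosep]
\item one edge off the cluster path with nonzero partial value, if there is one;
\item two edges on the cluster path with distinct partial values, or one if all partial values are equal, or none if there is no such edge.
\end{itemize}
We do this for each boundary vertex. For a single edge the data are immediate.

Consider a join, a boundary vertex $a$ of the new cluster, and a child $C$. Let $a'$ be the vertex of $C$ nearest to $a$; it is a boundary vertex of $C$. The stored bits tell whether $a'$ is in the solid component of $a$. On passing from $(C,a')$ to the new cluster, the partial values off the cluster path of $C$ do not change. Those on it all change by the same amount, which is computed from the stored sums and the labels of the boundary vertices. The cluster path of $C$ lies entirely on or entirely off the new cluster path. In the first case its stored edges still exhibit two distinct partial values if there are two. In the second case they include an edge of nonzero partial value if there is one, since two distinct values cannot both be zero. So a join takes constant time.

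To answer a query, make $p$ the only boundary vertex of the root cluster. There is then no cluster path, and partial values equal values, so the stored edge is the answer.
\end{proof}

\section{Dynamic treewidth with tetrahedra}\label{app:tw}

We use two known results. Korhonen~\cite[Theorem 1.1]{Korhonen} maintains a binary tree decomposition of width at most $9\tau+8$ of a dynamic graph whose treewidth is promised to be at most $\tau$. His structure also maintains the run of any tree decomposition automaton, that is, of any bottom-up dynamic program. The amortized update time is $2^{\Oh(\tau)}\log n$ times the time needed to evaluate one state.

Bodlaender, Cygan, Kratsch and Nederlof~\cite{BCKN} reduce any family $\mathcal A$ of weighted partitions of a $b$-element set to a subfamily of size at most $2^{b-1}$, in time $|\mathcal A|\,2^{\Oh(b)}$. For every partition $\pi$, the subfamily preserves the minimum weight of a member whose join with $\pi$ has a single part.

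\begin{proof}[Proof of Lemma~\ref{lem:tw}]
As in~\cite{DPRSW}, we answer a path query by temporarily attaching two reserved vertices to the given endpoints, and subtracting $2$ from the lengths. All three tasks then concern subdivisions of a fixed graph $\Pi$. It is either $K_4$, or a single edge whose ends must be placed on the reserved vertices. It suffices to give an automaton with evaluation time $2^{\Oh(k)}$.

Number the edges of $\Pi$ by $1,\dots,p$. A subdivision consists of an injective placement of $V(\Pi)$ and disjoint edge sets $E_1,\dots,E_p$ such that:
\begin{enumerate}[(i),nosep]
\item a placed vertex has degree one in $E_i$ if it is an end of edge $i$, and degree zero otherwise; every other vertex has degree two in at most one $E_i$, and degree zero in the others;
\item every $E_i$ is connected.
\end{enumerate}
Draw each $E_i$ on its own copy of $V(H)$, and join a new vertex $o$ to the first end of edge $i$ in the $i$-th copy. Given (i), condition (ii) says that this auxiliary graph is connected apart from isolated vertices.

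A partial solution at a bag makes these choices for the vertices and edges handled in the subtree of that bag. It must satisfy (i) outside the bag, and every nontrivial auxiliary component must contain $o$ or a copy of a bag vertex. Its signature records which vertices of $\Pi$ are placed, the placement on the bag, and the degrees of the bag vertices in each $E_i$. For $\Pi=K_4$ it also records the numbers $\min(|E_i|,k+1)$. There are $2^{\Oh(k)}$ signatures.

A partial solution partitions $o$ and the non-isolated copies of bag vertices into components. This ground set has size $\Oh(k)$ and is determined by the signature. Fix a signature and choices for the rest of the graph. Either these choices complete no partial solution with that signature, or they complete exactly those whose partition has a one-part join with the partition induced by the rest. So the reduction of~\cite{BCKN} lets us keep $2^{\Oh(k)}$ partitions per signature. As the weight we take the number of edges, or its negative when maximizing.

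A transition combines all consistent pairs of stored entries of the children with all placements on the bag. It then processes the $\Oh(k^2)$ edges assigned to the bag one at a time, reducing after each step. This takes time $2^{\Oh(k)}$. The answers are read from the root entries that satisfy (i) and have a one-part partition. For tetrahedra we also require all six counters to equal $k+1$.
\end{proof}

\end{document}
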